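\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\tP}{\tilde P}

\begin{document}

\centerline{\Large\bf A zero-one law for the large-spin asymptotics}
\centerline{\Large\bf of Euclidean LQG flat-connection wavefunctions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when a state of Euclidean Loop Quantum Gravity supported on flat connections can have the Gaussian large-spin asymptotics required for the graviton propagator. For any graph in any closed 3-manifold there are two possibilities. If the flat holonomies along the graph fill an open set, every profile can be realized in a finite window of spins. In all other cases, which include every graph with a contractible cycle, all flat states are asymptotically orthogonal to all such Gaussians. This follows from a doubling inequality, uniform in the spins, for Peter-Weyl series annihilated by a polynomial. For a contractible cycle we also prove an exact Harnack inequality, which gives the optimal rate. It holds for the quantum group flat-space wavefunction at every level, for all triangulations and insertions, whenever the cycle bounds a disc whose interior avoids the graph.
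\end{abstract}

\section{Introduction}

In Loop Quantum Gravity (LQG) a state is specified by its coefficients $\Psi(\Gamma)$ in the basis of $SU(2)$ spin networks, see \cite{lqg}. The spin $j_e$ of an edge measures an area, so a state which describes a smooth geometry should be concentrated on large spins. The graviton propagator makes this requirement quantitative. It obeys the inverse-square law if, for a large background spin $j_0$,
\begin{equation}\label{gas}
\Psi(\Gamma)\approx {\rm const}\cdot\exp\Big(-\frac1{j_0}\sum_{e,e'}Q_{ee'}(j_e-j_0)(j_{e'}-j_0)+i\sum_e\theta_ej_e\Big),
\end{equation}
where $Q$ is positive definite and independent of $j_0$ \cite{ro2,ro3,mik3}.

One would like to derive (\ref{gas}) from a solution of the Hamiltonian constraint. In the Euclidean theory without a cosmological constant, every functional supported on flat connections is a formal solution \cite{mik1}. Mikovi\'c \cite{mik2} selected one which encodes a flat triad, and regularized its loop transform with the quantum group at level $k$. The resulting wavefunction $\Psi_k$ is a chain-mail evaluation \cite{marm} with insertions $\mu$ on the dual edges of a triangulation.

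Mikovi\'c and Vojinovi\'c \cite{MV} asked whether $\Psi_k$ satisfies (\ref{gas}). They passed to classical $6j$ symbols, replaced sums by integrals, took a Gaussian $\mu$ and applied the Laplace method. They obtained a sum of Gaussians whose exponents are never of order $1/j_0$, and concluded that (\ref{gas}) fails. Their derivation is approximate. They list as caveats the change of regularization, the triangulation and the choice of $\mu$, and they ask which other wavefunction could succeed. The same method was later applied to spin-foam boundary states \cite{MV2}. On the other hand, Gaussians do satisfy a leading-order stability condition for a single tetrahedron \cite{LS}.

In this paper we settle the question for all flat-connection states. Let $M(R)$ be the squared norm of the part of a state in the window $\max_e|j_e-j_0|\le R$. Let $\cF$ be the set of holonomies of flat connections along the edges of the graph. If $\cF$ has an interior point, (\ref{gas}) can be realized exactly in any window. Otherwise we prove that every flat state satisfies
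\begin{equation}\label{main}
M(w)\le C\Big(\frac{w+1}{R}\Big)^{\eta}M(R),\qquad 0\le w\le R\le j_0,
\end{equation}
with constants $C$ and $\eta>0$ independent of the state and of $j_0$. Consequently the largest overlap of a flat state with (\ref{gas}), in windows $\sqrt{j_0}\ll R\le j_0$, tends either to one or to zero. In a given manifold the first case is possible only for graphs with a bounded number of independent cycles.

When the graph has a contractible cycle we obtain (\ref{main}) with the optimal exponent $\eta=1$ and an absolute constant. When the cycle bounds a disc whose interior avoids the graph, the same bound holds for $\Psi_k$ itself. For such graphs, which include the examples of \cite{MV}, this removes all three caveats.

The inequality (\ref{main}) is a non-commutative relative of the lower bounds at infinity for solutions of constant-coefficient equations \cite{H73,AH}. From that theory we borrow H\"ormander's weight $\tP$ and the idea of dividing by a polynomial after a complex translation \cite{Hor}. The new difficulty is that a thin spin window is a curved shell in momentum space, while the constants must not depend on $j_0$. The uncertainty principles of \cite{IMW} relate the volume of a support to the size of a spectrum, whereas $\cF$ may have volume zero and arbitrary singularities. Our exact inequality refines the law $(\dim_qj)^2$ for a single spin, which Barrett found in the Turaev-Viro model \cite{Bar}.

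Section \ref{S2} defines the wavefunctions and section \ref{S3} introduces the operators which we need. The doubling inequality is proved in section \ref{S4} and the zero-one law in section \ref{S5}. Section \ref{S6} treats contractible cycles, section \ref{S7} the quantum group wavefunction, and section \ref{S8} some simple spin networks. Section \ref{S9} contains the conclusions, and four lemmas are proved in the Appendix.

\section{\label{S2}Flat-connection wavefunctions}

Let $\Sigma$ be a closed connected oriented 3-manifold. Let $\gamma\subset\Sigma$ be a connected graph with $E$ edges and $V$ vertices of arbitrary valence. For a coloring $j=(j_e)$, let $\cH_j\subset L^2(SU(2)^E)$ be spanned by the matrix elements with spins $j$. A \emph{polynomial} is a finite sum of such functions. It has \emph{degree at most} $D\in\frac12\mathbb N$ if all its spins are at most $D$.

The gauge-invariant polynomials have the orthonormal basis of spin networks $W_{j,\iota}$. These carry a unit intertwiner at each vertex and a factor $\sqrt{d_{j_e}}$ on each edge, where $d_s=2s+1$. A \emph{state} is any linear functional $\Psi$ on the invariant polynomials, with no growth condition. For $j_0\in\frac12\mathbb N$ we write $|j-j_0|=\max_e|j_e-j_0|$ and
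$$
p(j)=\sum_\iota|\Psi(W_{j,\iota})|^2,\qquad M(R)=\sum_{|j-j_0|\le R}p(j).
$$
These quantities do not depend on phase conventions. Including other fixed powers of $d_{j_e}$ in the basis changes only the constants in (\ref{main}), provided that $R\le j_0/2$.

Let $\cF\subset SU(2)^E$ be the set of edge holonomies of flat connections on $\Sigma$. We call $\Psi$ \emph{flat of order} $\nu$ if
$$
\Psi(P^{\nu+1}u)=0
$$
for all invariant polynomials $P,u$ such that $P$ vanishes on $\cF$. When no order is mentioned we mean $\nu=0$. Every complex measure on $\cF$ defines a flat state. Every distribution of order $\nu$ supported in $\cF$ defines a flat state of order $\nu$ \cite[Theorem 2.3.3]{Hor}.

The classical-group wavefunction of \cite{mik2,MV} is formally
\begin{equation}\label{cl}
\int\prod_l dg_l\,\hat\mu_l(g_l)\prod_{\rm faces}\delta(g_{\rm face})\;W_{j,\iota}(g).
\end{equation}
Here $l$ runs over the dual edges of a triangulation, and $\hat\mu_l$ is the class function determined by the insertion. Any definition of (\ref{cl}) which respects the support of the delta functions gives a flat state of some order, whatever the insertions are.

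The quantum group version is defined as follows \cite{marm,MV}. Thicken the dual one-complex to a handlebody $H$ and embed $H$ in $S^3$. The chain-mail link consists of the meridians of the one-handles, which lie on $\partial H$, and the attaching curves of the two-handles, pushed slightly into $H$. Its components carry the surface framing and the color $\Omega=\sum_{s\le k/2}d_s\,s$, where now
$$
d_s=\sin\frac{(2s+1)\pi}{k+2}\Big/\sin\frac{\pi}{k+2}.
$$
Each meridian is clasped by a small loop with the color $\sum_s\mu_l(s)\,s$. The framed graph lies in a smaller handlebody $H'$, inside all these curves. Then $\Psi_k(W_{j,\iota})$ is the evaluation of the whole diagram in the category $SU(2)_k$, with the above normalization of vertices and edges. This category is unitary \cite{T,Wen}: morphisms have adjoints, the trace is positive, and the braiding and the twist are unitary. We define $p$ and $M$ as before.

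We need only one property of (\ref{gas}). A unit vector $\Phi$ will be called \emph{Gaussian} if
\begin{equation}\label{tail}
\sum_{|j-j_0|>r}\sum_\iota|\Phi(j,\iota)|^2\le Ke^{-r^2/(Kj_0)}\qquad\text{for all }r\ge0,
\end{equation}
where $K\ge1$ is independent of $j_0$. Its phases and its dependence on the intertwiners are arbitrary.

A flat state need not be normalizable, so we restrict it to a window with $M(R)>0$. We denote the restriction by $\Psi_R$, and the average with the weights $p(j)/M(R)$ by $\langle\cdot\rangle_R$. The quantities of interest are
$$
\omega(R)=\frac{|\langle\Phi,\Psi_R\rangle|^2}{M(R)},\qquad
G_e(R)=j_0^{-4}\Big\langle\big[j_e(j_e+1)-j_0(j_0+1)\big]^2\Big\rangle_R .
$$
The second one is the equal-time propagator of \cite{mik3} between the ends of the edge $e$. Their distance is of order $\sqrt{j_0}$, so the inverse-square law requires $G_e=O(1/j_0)$.

\section{\label{S3}Preliminary analysis}

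A state can be identified with the formal series
$$
\psi=\sum_j\psi_j,\qquad \psi_j=\sum_\iota\Psi(W_{j,\iota})\overline{W_{j,\iota}}\in\cH_j,
$$
for which $\|\psi_j\|^2=p(j)$. Multiplication by a polynomial $P$ of degree at most $D$ changes each spin by at most $D$, so $P\psi$ is well defined. For an invariant $P$, the conditions $\Psi(Pu)=0$ say that $P\psi=0$.

If we cut off a solution of $P\psi=0$, the equation is violated only near the boundary of the window. We would like to divide this boundary term by $P$. A direct division loses powers of $j_0$, because a function with large spins can concentrate near the zeros of $P$. We avoid the loss by decomposing the function according to the direction of its angular momentum.

Let $X_e$ be the vector of Hermitian generators of left translations of the $e$-th factor. Its components are derivations, and $X_e\cdot X_e=j_e(j_e+1)$ on $\cH_j$. Assume that $1\le R\le j_0/6$. For each edge choose an oriented orthonormal frame $(n_{e1},n_{e2},n_{e3})$, and define
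$$
Z_{e1}=\frac{n_{e1}\cdot X_e}{\sqrt{j_0R}},\qquad
Z_{e2}=\frac{n_{e2}\cdot X_e}{\sqrt{j_0R}},\qquad
Z_{e3}=\frac{n_{e3}\cdot X_e-j_0}{R}.
$$
We label these $3E$ operators by one index $a$, and write $Z^\beta$ for the product along a word $\beta$. The scalings are chosen so that the rescaled Casimir operator
\begin{equation}\label{kappa}
\kappa_e\equiv\frac{X_e\cdot X_e-j_0^2}{j_0R}=Z_{e1}^2+Z_{e2}^2+2Z_{e3}+\frac{R}{j_0}Z_{e3}^2
\end{equation}
is a polynomial in the $Z_a$ with bounded coefficients.

The commutator $[Z_a,P]$ is the multiplication by a polynomial $\partial_aP$, again of degree at most $D$. We define
$$
\tP=\Big(\sum_{|\alpha|\le12DE}|\partial^\alpha P|^2\Big)^{1/2},\qquad T_n=\exp\sum_eZ_{e3},
$$
where $\alpha$ runs over words and $n\in SO(3)^E$ is the collection of frames. The operator $T_n$ is a multiple of a complex translation, and
\begin{equation}\label{transl}
T_n(Pu)=P_n\,T_nu,\qquad P_n=\exp\Big(\sum_e\partial_{e3}\Big)P.
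\end{equation}
If $P\ne0$, then $P_n$ is a nonzero polynomial of degree at most $D$. Its weight $\tP_n$ is always formed with the same frames $n$. Finally, for a family of functions $u_n$ we set
$$
\|u_n\|_*^2=\Big(\frac{j_0}R\Big)^E\int dn\,\|u_n\|^2,
$$
where $dn$ is the normalized Haar measure.

\section{\label{S4}The doubling inequality}

In this section and in Appendices \ref{AA}--\ref{AC}, constants depend only on $D$, $E$ and the indicated subscripts.

\medskip
\textbf{Theorem 1.} There are constants $C$ and $R_0$ with the following property. If a formal series $\psi$ on $SU(2)^E$ satisfies $P\psi=0$ for a nonzero complex polynomial $P$ of degree at most $D$, then
\begin{equation}\label{doub}
M(R)\le C\,[M(2R)-M(R)]\qquad\text{for }R_0\le R\le j_0/6 .
\end{equation}

\textit{Proof}. We use three facts from the Appendix.

By Lemma 1 there are polynomials $f$ and $h_\sigma$, $\sigma\in\{0,\dots,4D\}^E$, with spins in the window $2R$, such that
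\begin{equation}\label{cut}
M(R)\le\|f\|^2,\qquad Pf=\sum_\sigma\kappa^\sigma(Ph_\sigma),\qquad \|h_\sigma\|^2\le C[M(2R)-M(R)].
\end{equation}
By Lemma 2, a polynomial $u$ with spins in the window $2R$ satisfies
\begin{equation}\label{frames}
\|u\|\le C\|T_nu\|_*,\qquad \|Z^\beta T_nu\|_*\le C_\beta\|u\| .
\end{equation}
By Lemma 3, for every nonzero $P$ of degree at most $D$ and every choice of frames, $\tP$ has no zeros and
\begin{equation}\label{deriv}
|\partial^\alpha P|\le C_\alpha\tP\qquad\text{for all words }\alpha.
\end{equation}
Moreover, for every polynomial $u$ and every $\epsilon>0$,
\begin{equation}\label{div}
\|u\|\le C_\epsilon\|Pu/\tP\|+\epsilon\Big(\|u\|+\sum_a\|Z_au\|\Big).
\end{equation}

Apply (\ref{div}) to $P_n$ and $u=T_nf$, and take the $L^2$ norm over $n$. Using (\ref{transl}) and (\ref{frames}) we obtain
$$
\|f\|\le C_\epsilon\|T_n(Pf)/\tP_n\|_*+C\epsilon\|f\|.
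$$
We fix $\epsilon$ so small that the last term can be absorbed on the left.

Since $T_n$ commutes with the Casimir operators, (\ref{cut}) gives
$$
T_n(Pf)=\sum_\sigma\kappa^\sigma(P_n\,T_nh_\sigma).
$$
By (\ref{kappa}), $\kappa^\sigma$ is a combination, with bounded coefficients, of words in the $Z_a$ of length at most $8DE$. Move these operators to the right by the rule $Z_aP_n=P_nZ_a+\partial_aP_n$. Then (\ref{deriv}) gives the pointwise bound
$$
|T_n(Pf)|\le C\,\tP_n\sum_\sigma\sum_{|\beta|\le8DE}|Z^\beta T_nh_\sigma|.
$$
Dividing by $\tP_n$ and using (\ref{frames}) again, we find $\|f\|\le C\sum_\sigma\|h_\sigma\|$. Together with (\ref{cut}), this is (\ref{doub}). \textit{End of proof}.

\medskip
\textbf{Remark 1.} The center of the window may be any coloring $(j^0_e)$ with $R\le\min_ej_e^0/6$. It suffices to replace $j_0$ by $j_e^0$ in the $e$-th factor throughout.

\section{\label{S5}Asymptotic behavior for an arbitrary graph}

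\textbf{Theorem 2.} For a graph $\gamma\subset\Sigma$ the following holds.
\begin{itemize}
\item[(a)] If $\cF$ has an interior point, then any values prescribed on finitely many $W_{j,\iota}$ are taken by a flat state. This state can be chosen to be a smooth function supported in $\cF$.
\item[(b)] Otherwise, for every $\nu$ there are constants $C$ and $\eta>0$ such that all flat states of order $\nu$ satisfy (\ref{main}) for all $j_0$.
\item[(c)] Case (b) occurs if $\pi_1(\gamma)\to\pi_1(\Sigma)$ is not injective. It also occurs if $\pi_1(\Sigma)$ is generated by fewer than $E-V+1$ elements.
\end{itemize}

\textit{Proof}. (a) The interior of $\cF$ is gauge invariant, so it supports a nonzero smooth invariant function $\zeta\ge0$. A nonzero polynomial cannot vanish on an open set. Hence the matrix $\int\zeta\,\overline{W_x}W_y$ is positive definite on every finite set of spin networks. We can therefore solve for the coefficients of $\psi=\zeta\sum_x\lambda_x\overline{W_x}$ which give the prescribed values.

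(b) Choose a spanning tree and a base vertex $o$, and let $c_e$ be the based loop associated with an edge $e$ from $e_-$ to $e_+$. The points of $\cF$ are
\begin{equation}\label{param}
g_e=u_{e_-}\,\varrho(c_e)\,u_{e_+}^{-1},\qquad \varrho\in{\rm Hom}(\pi_1(\Sigma),SU(2)),\quad u_v\in SU(2),\quad u_o=1.
\end{equation}
Thus $\cF$ is a polynomial image of a real algebraic set, so it is semi-algebraic. If its interior is empty, its dimension is less than $3E$. A semi-algebraic set and its Zariski closure have the same dimension \cite[\S2.8]{BCR}, so some nonzero real polynomial vanishes on $\cF$. The gauge average of its square is a nonzero invariant polynomial $P$ which vanishes on $\cF$.

A flat state of order $\nu$ satisfies $P^{\nu+1}\psi=0$. Theorem 1 then gives $M(2r)\ge2^\eta M(r)$ for $R_0\le r\le j_0/6$, where $2^\eta=1+1/C$. Let $r_0=\max(w,R_0)$ and apply this to all $r=2^ir_0\le R/6$. The result is $M(w)\le(6r_0/R)^\eta M(R)$, which is also true, trivially, when $r_0>R/6$. This implies (\ref{main}).

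(c) Suppose that a nontrivial reduced closed path $c$ is contractible in $\Sigma$, and let $U_c$ be its holonomy. The polynomial $2-\tr U_c$ vanishes on $\cF$. It is not identically zero, because $SU(2)$ contains free groups of every finite rank. Hence $\cF$ has no interior. If $\pi_1(\Sigma)$ has $r$ generators, then (\ref{param}) gives $\dim\cF\le3r+3(V-1)$. This is less than $3E$ when $r<E-V+1$. \textit{End of proof}.

\medskip
The last bound is sharp, since $\cF=SU(2)^E$ for the standard bouquet of $r$ circles in the connected sum of $r$ copies of $S^1\times S^2$.

\medskip
\textbf{Corollary 1.} Suppose that (\ref{main}) holds, and let $\sqrt{j_0}\le R\le j_0$ with $j_0$ large. Then for every Gaussian $\Phi$
\begin{equation}\label{cons}
\omega(R)\le C'\Big(\frac{\sqrt{j_0}}R\Big)^{\eta},\qquad\qquad \sum_eG_e(R)\ge\frac1{C'}\,\frac{R^2}{j_0^2},
\end{equation}
where $C'$ depends only on $C$, $\eta$ and $K$.

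\medskip
\textit{Proof}. We may assume $C\ge1$. Split the colorings into the shells $(i-1)\sqrt{j_0}<|j-j_0|\le i\sqrt{j_0}$, $i\ge1$, and include the center in the first one. On the $i$-th shell the squared norm of $\Phi$ is at most $Ke^{-(i-1)^2/K}$, and that of $\Psi_R$ is at most $C(2i\sqrt{j_0}/R)^\eta M(R)$. The Cauchy-Schwarz inequality on each shell, followed by a sum over $i$, gives the first bound.

Next define $\epsilon$ by $C(2\epsilon)^\eta=1/2$. For $R\ge1/\epsilon$ we have $M(\epsilon R)\le M(R)/2$, so that $\langle|j-j_0|^2\rangle_R\ge\epsilon^2R^2/2$. The second bound follows because $|j_e(j_e+1)-j_0(j_0+1)|\ge j_0|j_e-j_0|$. \textit{End of proof}.

\medskip
This is the zero-one law. Let $j_0\to\infty$ with $\sqrt{j_0}\ll R\le j_0$. In case (a) some flat state agrees with $\Phi$ in the window, and its overlap tends to one. In case (b) the overlap tends to zero uniformly over the flat states of a given order. The propagator is then much larger than $1/j_0$, and it does not decay at all if $R$ is a fixed fraction of $j_0$.

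The bound (\ref{main}) excludes a dominant peak of any width $o(R)$. In particular, the Gaussians with a $j_0$-independent positive-definite matrix, which the Laplace analysis of \cite{MV} allows, cannot be the leading behavior of a flat state in case (b).

\section{\label{S6}Graphs with a contractible cycle}

The argument of this section applies both to $SU(2)$ and to $SU(2)_k$. We write $\Tr$ for the trace, so that $\Tr1_s=d_s$, and $\tr_s$ for the partial trace over a last tensor factor $s$.

Let $c$ be a simple cycle of $\gamma$, with consecutive edges $e_1,\dots,e_\ell$ and spins $b=(b_1,\dots,b_\ell)$, where $b_{\ell+1}=b_1$. At the vertex between $e_i$ and $e_{i+1}$, let $A_i$ be the tensor product of the representations on the remaining half-edges. Put $A=A_\ell\otimes\dots\otimes A_1$.

The unit intertwiner at this vertex is a map $\iota_i:b_{i+1}\to A_i\otimes b_i$ with $\Tr\iota_i^*\iota_i=1$. Therefore $\sqrt{d_{b_{i+1}}}\,\iota_i$ is an isometry. Composing these $\ell$ isometries we obtain an isometry $\phi:b_1\to A\otimes b_1$, which includes all the edge factors of $c$. We say that a state is \emph{flat along} $c$ if, for each choice of the labels off $c$, there is an intertwiner $v:1\to A$ such that
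\begin{equation}\label{flatc}
\Psi(W_{j,\iota})=v^*\tr_{b_1}\phi
\end{equation}
for all spins and intertwiners on $c$.

A flat state is flat along every contractible cycle. Indeed, where $U_c=1$ we can gauge all the holonomies on $c$ to the identity, and then $W_{j,\iota}$ depends on the labels of $c$ only through $\tr_{b_1}\phi$, linearly. Every linear relation among the vectors $\tr_{b_1}\phi$ thus gives an invariant polynomial which vanishes on $\cF$. Since $\Psi$ annihilates these polynomials, it has the form (\ref{flatc}).

\medskip
\textbf{Theorem 3.} Let a state be flat along $c$, let $e$ be an edge of $c$, and let $s,s'$ be any two spins. Let $B$ be any set of colorings. Let $B'$ consist of the colorings obtained from those in $B$ by changing each spin on $c$ by at most $|s-s'|$. Then
\begin{equation}\label{harn}
\frac1{d_s^2}\sum_{j\in B,\ j_e=s}p(j)\;\le\;\frac1{d_{s'}^2}\sum_{j\in B',\ j_e=s'}p(j).
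\end{equation}
Consequently, for half-integers $0\le w\le R\le j_0$ with $R>0$, and with $j_0+R\le k/2$ in the quantum case,
\begin{equation}\label{sharp}
M(w)\le\frac{12w+3}{R}\,M(R).
\end{equation}

\textit{Proof}. Take $e=e_1$ and fix the labels off $c$. For a representation $Y$, consider the projector onto spin $b_i$ in the factor $A_{i-1}\otimes\dots\otimes A_1\otimes Y$ of $A\otimes Y$. These $\ell$ projectors commute, because the factors are nested. Let $\Pi_Y(b)$ be their product.

By Schur's lemma $(v^*\otimes1)\phi$ is a scalar $z$, and (\ref{flatc}) equals $d_{b_1}z$. Hence
$$
|\Psi(W_{j,\iota})|^2=d_{b_1}\Tr\big[(vv^*\otimes1)\,\phi\phi^*\big].
$$
The sum of $\phi\phi^*$ over the intertwiners on $c$ is $\Pi_{b_1}(b)$ times the projector onto total spin $b_1$. The latter is the identity on the range of $v\otimes1$, so that
\begin{equation}\label{prob}
\sum_{\iota\ {\rm on}\ c}|\Psi(W_{j,\iota})|^2=d_{b_1}\Tr\big[(vv^*\otimes1)\,\Pi_{b_1}(b)\big].
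\end{equation}
Now apply Lemma 4 with $\xi=vv^*$, and sum over the labels off $c$. This gives (\ref{harn}).

The bound (\ref{sharp}) is trivial for $w>R/3$. Otherwise put $r=R-2w\ge w$, and let $B$ be the window $w$. If $|s-j_0|\le w$ and $|s'-j_0|\le r$, then $B'$ is contained in the window $R$. Multiplying (\ref{harn}) by $d_s^2d_{s'}^2$ and summing over these $s$ and $s'$, we obtain
$$
N(r)\,M(w)\le N(w)\,M(R),\qquad N(r)=\sum_{|s-j_0|\le r}d_s^2 .
$$
The sequence $d_s$ is concave and non-negative for $|s-j_0|\le r+\frac12$. It therefore lies above a tent, and its maximum over $|s-j_0|\le r$ is at most twice its mean there. It follows that $d_s^2\le4N(r)/(4r+1)$ in this range. Hence
$$
\frac{N(w)}{N(r)}\le\frac{4(4w+1)}{4r+1}\le\frac{12w+3}{R},
$$
because $r\ge R/3$. \textit{End of proof}.

\medskip
Thus (\ref{cons}) holds with $\eta=1$, and with constants which do not depend on the graph or on the manifold.

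\medskip
\textbf{Remark 2.} If $B$ does not restrict the spins on $c$, then $B'=B$. Exchanging $s$ and $s'$ shows that (\ref{harn}) is then an equality, so the total weight of $j_e=s$ is proportional to $d_s^2$. This is the analog of the law in \cite{Bar}. The additional content of (\ref{harn}) is that it can be localized to arbitrary sets of spins.

\section{\label{S7}The quantum group wavefunction}

We call a simple cycle of $\gamma$ a \emph{face} if it bounds an embedded disc in $\Sigma$ whose interior is disjoint from $\gamma$. Every planar graph with a cycle has a face, and so does the dual one-complex of a simplicial triangulation.

\medskip
\textbf{Theorem 4.} If $\gamma$ has a face, then $\Psi_k$ satisfies (\ref{harn}) and (\ref{sharp}) for every $\Sigma$, triangulation, level $k$ and choice of insertions. Hence it satisfies (\ref{cons}) with $\eta=1$ whenever $j_0+R\le k/2$.

\medskip
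\textit{Proof}. By general position, two placements of $\gamma$ in $H'$ which are isotopic in $\Sigma$ differ by isotopies in $H'$ and by slides of edges over the attaching curves. A slide over an $\Omega$-colored curve does not change the evaluation \cite{Rob}. The meridians and the insertion loops lie on the other side of the attaching curves, so they are not involved. Therefore $\Psi_k$ is invariant under isotopies in $\Sigma$, as in the case without insertions \cite{marm}.

We may thus assume that a ball neighborhood of the disc lies in $H'$. It meets $\gamma$ in the face $c$ and in short pieces of the adjacent edges. By twisting the edges and braiding the half-edges at each vertex, we bring this part of the framed graph to a planar wheel with outward legs. These operations act unitarily on the intertwiner spaces, so they do not change $p(j)$.

The wheel evaluates to $\tr_{b_1}\phi$. The rest of the diagram acts on it as a linear functional which does not depend on the labels of $c$. This is (\ref{flatc}), and Theorem 3 applies. \textit{End of proof}.

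\medskip
\textbf{Remark 3.} A knotted graph need not have a face. If it lies in a ball, for instance if $\Sigma=S^3$, the same locality shows that $p(j)/p(0)$ is computed by the quantum evaluation inside the ball, provided that $p(0)\neq0$. As $k\to\infty$ at fixed spins, this tends to the value for the flat state $u\mapsto u(1,\dots,1)$. Hence (\ref{sharp}) holds in this limit for every graph in a ball which contains a cycle.

\section{\label{S8}Computation for simple spin networks}

Let the state be flat along all the cycles of the graph. For a loop, Remark 2 gives
$$
p(j)=d_j^2\,p(0).
$$
In the classical case $M(w)/M(R)$ is then of order $(w+1)/R$. For $\Psi(W_j)=d_j$ and $\Phi\propto e^{-(j-j_0)^2/j_0}$, the overlap is of order $\sqrt{j_0}/R$. The exponent $\eta=1$ is therefore optimal, both in (\ref{sharp}) and in (\ref{cons}).

For a theta graph with spins $b_1,b_2,x$ we have $A=x\otimes x$. The partial trace of $vv^*$ over $A_2$ is $\|v\|^2/d_x$ times the identity, so (\ref{prob}) equals $d_{b_1}d_{b_2}\|v\|^2/d_x$. Setting $b_1=0$ and comparing with the loop gives $\|v\|^2=d_x^2\,p(0)$. For admissible spins we thus have
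$$
p(b_1,b_2,x)=d_{b_1}d_{b_2}d_x\,p(0).
$$
For both graphs the Hessian of $\ln p$ is $O(j_0^{-2})$ in the classical case. This accounts for the vanishing exponent matrix found by computer in \cite{MV}.

For the planar evaluation of the tetrahedron, $p$ is the product of the six dimensions and a squared $6j$ symbol. Theorem 3 then becomes an inequality for classical or quantum $6j$ symbols,
$$
\frac1{d_s}\sum_{(b_2,b_3)\in B}d_{b_2}d_{b_3}
\begin{Bmatrix}x&y&z\\ s&b_2&b_3\end{Bmatrix}^2
\le
\frac1{d_{s'}}\sum_{(b_2,b_3)\in B'}d_{b_2}d_{b_3}
\begin{Bmatrix}x&y&z\\ s'&b_2&b_3\end{Bmatrix}^2 .
$$
It is a quantum form of the triangle inequality. If the apex of a tetrahedron is moved by $|s-s'|$, its distances to the other vertices change by at most that amount.

\section{\label{S9}Conclusions}

The negative conclusion of \cite{MV} is a consequence of flatness itself. No choice of the insertions, of the triangulation, or of a distribution on the flat connections produces (\ref{gas}), unless the flat holonomies along the graph fill an open set. That exception requires every closed path which is nontrivial in the graph to be nontrivial in $\Sigma$. A state with the asymptotics (\ref{gas}) on a graph which resolves a region of space must therefore have support on curved connections.

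Theorem 1 uses only one polynomial relation among the holonomies. It applies equally to functionals on flat $SL(2,\mathbb C)$ connections when the graph has a contractible cycle. In that case it is a statement about the coefficients in the basis $W_{j,\iota}$, and not about a Lorentzian inner product.

There are some limitations. At a finite level $k$ we need a face, and graphs without one are covered only in the limit of Remark 3. The sum with a sharp spin cut-off, which served in \cite{MV} as a substitute for $\Psi_k$, is not a flat state at finite cut-off, and we make no claim about it. We have not determined the best exponent $\eta$ in Theorem 2. Finally, all our statements concern a fixed graph rather than a sum over graphs.

\bigskip
\noindent{\bf\Large Appendix}
\appendix

\section{\label{AA}The cut-off}

\textbf{Lemma 1.} If $P\psi=0$, $R_0\le R\le j_0/6$ and $R_0$ is large enough, there are polynomials $f$ and $h_\sigma$, with spins in the window $2R$, which satisfy (\ref{cut}).

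\medskip
\textit{Proof}. With $x=(j_e-j_0)/R$, the eigenvalue of $\kappa_e$ is
$$
\kappa(j_e)=2x+\frac R{j_0}x^2+\frac{j_e}{j_0R},
$$
and it increases with $j_e\ge0$. If $|j_e-j_0|\le R+D$, then $|\kappa|\le\frac{13}6+O(1/R)$. If $|j_e-j_0|\ge2R-D$, then $|\kappa|\ge\frac{10}3-O(1/R)$.

Fix a smooth function $\chi_0$ which equals $1$ on $[-\frac52,\frac52]$ and vanishes outside $(-3,3)$. Let $\chi$ be the operator which multiplies $\cH_j$ by $\chi(j)=\prod_e\chi_0(\kappa(j_e))$. For large $R_0$, we have $\chi(j')=1$ for all $j'$ within distance $D$ of the window $R$. Likewise $\chi(j')=0$ for all $j'$ within distance $D$ of the complement of the window $2R$.

Put $f=\chi\psi$. Its spins lie in the window $2R$, and $\|f\|^2\ge M(R)$. Since $\chi P\psi=0$,
\begin{equation}\label{comm}
Pf=\sum_j\big(\chi(j)-\chi\big)P\psi_j ,
\end{equation}
and only the terms with $R<|j-j_0|\le2R$ can be nonzero.

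For such a $j$ and for each edge, interpolate $\chi_0$ by a polynomial of degree at most $4D$ at the distinct nodes $\kappa(j_e+t)$, $t=-D,-D+\frac12,\dots,D$. The nodes lie in a fixed bounded interval, and the divided differences of order $i$ are bounded by $\sup|\chi_0^{(i)}|/i!$. By Newton's formula, the coefficients of this polynomial are bounded.

Let $q_j$ be the product of these polynomials over the edges. The spins of $P\psi_j$ lie within distance $D$ of $j$, so $\chi P\psi_j=q_j(\kappa)P\psi_j$. Write $\chi(j)-q_j(\kappa)=\sum_\sigma\lambda_{j\sigma}\kappa^\sigma$, where $|\lambda_{j\sigma}|\le C$, and set
$$
h_\sigma=\sum_{R<|j-j_0|\le2R}\lambda_{j\sigma}\psi_j .
$$
Then (\ref{comm}) gives (\ref{cut}). \textit{End of proof}.

\section{\label{AB}Averaging over frames}

\textbf{Lemma 2.} If $1\le R\le j_0/6$, then (\ref{frames}) holds for every polynomial $u$ with spins in the window $2R$.

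\medskip
\textit{Proof}. The operator $\int dn\,(Z^\beta T_n)^*Z^\beta T_n$ is the average over rotations of an operator built from the $X_e$. By Schur's lemma it is a scalar on each $\cH_j$, equal to its normalized trace. This scalar is a product over the edges, so it suffices to consider one edge, with spin $j$. There it equals
\begin{equation}\label{scalar}
\frac1{2j+1}\sum_{l=0}^{2j}e^{2(j-j_0-l)/R}\,\big\|Z^\beta|j,j-l\rangle\big\|^2 .
\end{equation}
We have $|j-j_0|\le2R$, so $j_0\le2j+1\le3j_0$.

On the state $|j,j-l\rangle$ the eigenvalue of $Z_3$ has modulus at most $2+l/R$. The operators $Z_1$ and $Z_2$ change $l$ by one, with matrix elements at most
$$
\frac12\sqrt{\frac{(l+1)(2j+1)}{j_0R}}\le1+\frac lR .
$$
Hence $\|Z^\beta|j,j-l\rangle\|\le C_\beta(1+l/R)^{|\beta|}$, and (\ref{scalar}) is at most $C_\beta R/j_0$. For the empty word, the terms with $l\le R$ alone give at least $e^{-6}R/(3j_0)$. \textit{End of proof}.

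\section{\label{AC}Division by a polynomial}

\textbf{Lemma 3.} Let $P\ne0$ have degree at most $D$, and let $1\le R\le j_0/6$. Then $\tP>0$ everywhere, and (\ref{deriv}) and (\ref{div}) hold.

\medskip
\textit{Proof}. The derivations $\partial_a$ on different edges commute. On one edge
$$
[\partial_1,\partial_2]=\frac i{j_0}\partial_3,\qquad [\partial_2,\partial_3]=\frac iR\partial_1,\qquad [\partial_3,\partial_1]=\frac iR\partial_2 .
$$
Every word is therefore a combination of ordered monomials with bounded coefficients. On the polynomials of degree at most $D$, each $\partial_a$ is diagonalizable with at most $4D+1$ distinct eigenvalues, all of modulus at most $D$. It thus satisfies a monic equation of degree $4D+1$ with bounded coefficients. All the exponents can then be reduced to at most $4D$, and the length to at most $12DE$. This proves (\ref{deriv}). If $\tP$ vanished at a point, all the derivatives of $P$ would vanish there, and $P$ would be zero by analyticity.

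Now let
$$
y_\alpha=\|(\partial^\alpha P)\,u/\tP\|,\qquad S=\|u\|+\sum_a\|Z_au\|,
$$
and consider the smooth function
$$
\zeta=\partial^\alpha P\;\overline{\partial_a\partial^\alpha P}\,/\tP^2 .
$$
Each $\partial_a$ is an imaginary multiple of a real vector field. By (\ref{deriv}) we have $|\partial_a\tP^2|\le C\tP^2$, and consequently
$$
|\zeta|\le C_\alpha\frac{|\partial^\alpha P|}{\tP},\qquad
\Big|\partial_a\zeta-\frac{|\partial_a\partial^\alpha P|^2}{\tP^2}\Big|\le C_\alpha\frac{|\partial^\alpha P|}{\tP}.
$$
Since $Z_a$ is Hermitian,
$$
\Big|\int(\partial_a\zeta)\,|u|^2\Big|=|\langle u,[Z_a,\zeta]u\rangle|\le2\|Z_au\|\,\|\zeta u\| .
$$
These three estimates give $y_{a\alpha}^2\le C_\alpha\,y_\alpha S$.

Let $\theta=2^{-12DE}$. Since $y_\emptyset\le S$, induction on the length gives $y_\alpha\le C\,y_\emptyset^{\theta}S^{1-\theta}$ for $|\alpha|\le12DE$. By the definition of $\tP$, the sum of $y_\alpha^2$ over these words is $\|u\|^2$. Hence
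$$
\|u\|\le C\,\|Pu/\tP\|^{\theta}\,S^{1-\theta},
$$
and Young's inequality gives (\ref{div}). \textit{End of proof}.

\section{\label{AD}A trace inequality}

We use the notation of section \ref{S6}. For a set $B$ of $\ell$-tuples of spins, let $\Pi_Y(B)=\sum_{b\in B}\Pi_Y(b)$. This is an orthogonal projector, and it is the identity when $B$ contains all tuples. If $Y=s$ is irreducible, only the tuples with $b_1=s$ contribute.

\medskip
\textbf{Lemma 4.} Let $\xi\ge0$ be an intertwiner from $A$ to $A$, and let $t=|s-s'|$. Let $B'$ be the set of tuples $b'$ such that $\max_i|b_i'-b_i|\le t$ for some $b\in B$. Then, for $SU(2)$ or $SU(2)_k$,
$$
\frac1{d_s}\Tr\big[(\xi\otimes1_s)\,\Pi_s(B)\big]\le\frac1{d_{s'}}\Tr\big[(\xi\otimes1_{s'})\,\Pi_{s'}(B')\big].
$$

\textit{Proof}. We first show that
\begin{equation}\label{order}
\Pi_{s'\otimes t}(B)\le\Pi_{s'}(B')\otimes1_t .
\end{equation}
Let $b\in B$ and $b'\notin B'$, so that $|b_i-b_i'|>t$ for some $i$. In the product $\Pi_{s'\otimes t}(b)\,(\Pi_{s'}(b')\otimes1_t)$, the projectors within each of the two factors commute. We can therefore place the two $i$-th projectors next to each other. Their product vanishes, because $b_i$ does not occur in $b_i'\otimes t$. Summing over $b\in B$ and $b'\notin B'$ shows that $\Pi_{s'\otimes t}(B)$ is orthogonal to the complement of $\Pi_{s'}(B')\otimes1_t$. This is (\ref{order}).

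The spin $s$ occurs in $s'\otimes t$. In the quantum case this is so because $s+s'+t=2\max(s,s')\le k$. Let $\tau:s\to s'\otimes t$ be an isometric intertwiner. Intertwiners commute with the projectors onto a given spin, so
$$
\Pi_s(B)=(1\otimes\tau^*)\,\Pi_{s'\otimes t}(B)\,(1\otimes\tau).
$$
By (\ref{order}) and the positivity of the trace,
\begin{align*}
\Tr\big[(\xi\otimes1_s)\,\Pi_s(B)\big]&=\Tr\big[(\xi\otimes\tau\tau^*)\,\Pi_{s'\otimes t}(B)\big]\\
&\le\Tr\big[(\xi\otimes\tau\tau^*)\,(\Pi_{s'}(B')\otimes1_t)\big]\\
&=\Tr\big[(\xi\otimes\tr_t\tau\tau^*)\,\Pi_{s'}(B')\big].
\end{align*}
By Schur's lemma $\tr_t\tau\tau^*$ is a multiple of $1_{s'}$. Its trace is $d_s$, so it equals $(d_s/d_{s'})1_{s'}$. \textit{End of proof}.

\end{document}
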